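\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper, margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\conv}[1]{\operatorname{conv}(#1)}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\IL}{\mathcal{I}_L}
\newcommand{\IH}{\mathcal{I}_H}

\title{\large Convex hulls for cardinality-constrained concave submodular minimization:\\ all facets for two weights, universality for three}
\author{Claude}
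\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We consider the convex hull of the points $(w,x)$ with $w\geq f(a^\top x)$, where $f$ is concave, $a$ is non-negative, and $x$ is a binary vector with at most $k$ ones. When $a$ takes two values, Yu and K\"u\c{c}\"ukyavuz described this hull for $k=2$ under an additional assumption on $f$ and $a$. We describe it for every $k$ and every concave $f$, with no such assumption. The facets are indexed by combinatorial diagrams, their coefficients are obtained by successive linear interpolation, and every diagram in our list is needed for some $f$. We also give a closed-form family of inequalities and the exact condition under which the whole family is valid. Under this condition, the family describes the hull and can be separated in $O(n\log n)$ time. Finally, we show that three weights are universal: with weights $1$, $2$ and $3$, the non-trivial facets through a single point can reproduce the vertices of any rational polytope.
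\end{abstract}

\section{Introduction}
\label{sect:intro}
Submodularity is the discrete form of diminishing returns. A set function $F$ on $N=\{1,\dots,n\}$ is \emph{submodular} if
\[F(S\cup\{i\})-F(S)\geq F(S'\cup\{i\})-F(S')\qquad\text{whenever } S\subseteq S'\subseteq N\setminus\{i\}.\]
A basic example is $F(S)=f(\sum_{i\in S}a_i)$, where $f$ is concave and the weights $a_i$ are non-negative. Such functions model volume discounts and, with $f$ the square root, the risk term in mean-risk optimization \cite{AN}. If at most $k$ items may be chosen, these models contain the set
\[\PP^m_k=\Big\{(w,x)\in\mathbb{R}\times\{0,1\}^n:\ w\geq f(a^\top x),\ \sum_{i=1}^n x_i\leq k\Big\},\]
where $m$ counts the distinct weights. Linear optimization over $\PP^m_k$ takes polynomial time \cite{HT,Onn}, so the ellipsoid method separates over $\conv{\PP^m_k}$. This does not tell us what the facets are.

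Without the cardinality constraint, the non-trivial facets are the extended polymatroid inequalities (EPIs) of Edmonds \cite{Edm}. With the constraint and $m=1$, Yu and Ahmed \cite{YA} describe the hull by their separation inequalities (SIs). The work closest to ours is that of Yu and K\"u\c{c}\"ukyavuz \cite{YK}, who treat two weights $a_L<a_H$; see also the survey \cite{KY}. They lift EPIs and SIs to three classes of facets of $\conv{\PP^2_k}$. Their main theorem describes $\conv{\PP^2_2}$ provided that, with $f(0)=0$,
\begin{equation}\label{eq:old}
f(a_L+a_H)-f(a_L)\leq f(2a_H)/2 .
\end{equation}
They show by examples that further inequalities are needed if \eqref{eq:old} fails or if $k\geq3$. They leave these cases open, as well as the case $m\geq3$.

More recently, Qian et al.\ \cite{QLCD} obtain the hull when the cardinality constraint is replaced by disjoint generalized upper bound constraints, and Wu et al.\ \cite{WHT} study envelopes of functions that are submodular on faces of the cube. Sorting the variables of a symmetric set is a known route to compact extended formulations \cite{KTR,XAG}, and we use this elementary reduction. We also use the correspondence between envelopes and polyhedral subdivisions, as in \cite{TRX}. To our knowledge, no complete list of facets of $\conv{\PP^2_k}$ was known for any $k\geq3$, or for $k=2$ without \eqref{eq:old}.

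\subsection{Our contributions}
Our main result, Theorem \ref{thm:main}, describes $\conv{\PP^2_k}$ in the original variables for all $k$, all weights and all concave $f$. The non-trivial facets are the \emph{diagram inequalities} that pass $O(k^2)$ comparisons. The list of diagrams depends only on $k$, and none of them can be deleted (Proposition \ref{prop:needed}). For $k=2$ there are eight diagrams, of which five give the inequalities of \cite{YK}.

We then introduce the \emph{mixed separation inequalities}, which have a closed form. We find the condition that extends \eqref{eq:old} to every $k$. For positive weights, these inequalities describe the hull exactly when the condition holds (Theorem \ref{thm:mixed}), and they can then be separated in $O(n\log n)$ time. The condition holds for every $k$ if, for example, $f$ is the square root and $a_H\leq2a_L$.

Lastly, we prove that every rational polytope is affinely isomorphic to a face of the polar of some $\conv{\PP^3_k}$ of polynomial size (Theorem \ref{thm:three}). A classification of the facets for three weights would therefore have to encode the vertices of all rational polytopes.

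\subsection{Outline}
Section \ref{sect:prelim} fixes the notation. Section \ref{sect:diagram} constructs the diagram inequalities, and Section \ref{sect:conv} proves that they give the convex hull. Section \ref{sect:mixed} treats the mixed separation inequalities, and Section \ref{sect:three} treats three weights. Section \ref{sect:conclude} lists what remains open.

\section{Preliminaries}
\label{sect:prelim}
\subsection{Notation and polarity}
We write $[i,j]=\{i,\dots,j\}$, $z^+=\max\{z,0\}$, $v(S)=\sum_{i\in S}v_i$ and $F(S)=f(a(S))$. Throughout, $k\geq1$ and $f:\mathbb{R}\to\mathbb{R}$ is concave. Only finitely many values of $f$ matter, so concave functions on $\mathbb{R}_+$ are covered through piecewise linear interpolation. We identify sets with their characteristic vectors and call $S\subseteq N$ \emph{feasible} if $|S|\leq k$. Let
\[\XX=\{x\in\mathbb{R}^n: 0\leq x\leq 1,\ x(N)\leq k\},\qquad
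\Pi=\{(\pi_0,\pi):\pi_0+\pi(S)\leq F(S)\text{ for all feasible }S\}.\]
The polar $\Pi$ consists of the valid inequalities $w\geq\pi_0+\pi^\top x$. We have $\conv{\PP^m_k}=\{(w,x):x\in\XX,\ w\geq\varphi(x)\}$, where by linear programming duality
\begin{equation}\label{eq:phi}
\varphi(x)=\min\Big\{\sum_{S}\lambda_SF(S):\ \sum_{S\ni i}\lambda_S=x_i\ (i\in N),\ \sum_S\lambda_S=1,\ \lambda\geq0\Big\}=\max_{(\pi_0,\pi)\in\Pi}\ \pi_0+\pi^\top x .
\end{equation}
The sums run over feasible sets. The maximum is attained at a vertex, since $\Pi$ contains no line.

A feasible set is \emph{tight} for $(\pi_0,\pi)\in\Pi$ if its constraint holds with equality. The facets that involve $w$ are called \emph{non-trivial}. They correspond to the vertices of $\Pi$, that is, to the points of $\Pi$ with the following property.
\begin{itemize}
\item[(V)] No non-zero affine function of $x$ vanishes on all tight sets.
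\end{itemize}
At a vertex, therefore, some tight set has fewer than $k$ items, no item lies in all or in none of the tight sets, and no two items lie in exactly the same tight sets.

\subsection{Two weights}
Up to the end of Section \ref{sect:mixed}, the weights are $0\leq a_L<a_H$, and $\IL$ and $\IH$ are the corresponding classes of items. We assume that $|\IL|,|\IH|\geq k+1$. This loses nothing for a description of the hull. If a class is smaller, we add items to it and set their variables to zero in the final system. The resulting face is the original hull, although some of the inequalities may become redundant.

The \emph{type} of $S$ is $(|S\cap\IL|,|S\cap\IH|)$. The feasible types form the triangle $T=\{(t,s)\in\mathbb{Z}_+^2:t+s\leq k\}$, and those with $t+s=k$ are called \emph{diagonal}. Put
\[F(t,s)=f(ta_L+sa_H),\qquad g(t)=F(t,k-t).\]
Given orderings $l_1,l_2,\dots$ of $\IL$ and $h_1,h_2,\dots$ of $\IH$, let $L^t=\{l_1,\dots,l_t\}$ and $H^s=\{h_1,\dots,h_s\}$. We write an inequality as
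\begin{equation}\label{eq:ineq}
w\geq\pi_0+\sum_t\alpha_tx_{l_t}+\sum_s\beta_sx_{h_s},
\end{equation}
and we set
\[A(t)=\alpha_1+\dots+\alpha_t,\qquad B(s)=\pi_0+\beta_1+\dots+\beta_s,\qquad\sigma(t,s)=F(t,s)-A(t)-B(s).\]
Thus $\sigma(t,s)$ is the slack at $L^t\cup H^s$. We call \eqref{eq:ineq} \emph{admissible} if $\alpha$ and $\beta$ are non-increasing and $\sigma\geq0$ on $T$. An admissible inequality is valid, because $L^t\cup H^s$ has the least slack among the sets of its type. Conversely, every valid inequality is admissible for suitable orderings.

\section{Diagram Inequalities}
\label{sect:diagram}
A diagram records which types are tight and where the coefficients may change. In this section we determine which diagrams define a unique inequality, and we compute that inequality.

\subsection{Diagrams}
Let $K_L,K_H\subseteq[0,k-1]$ be sets of \emph{breakpoints}, both containing $0$. Cutting the list $l_1,l_2,\dots$ after $l_t$ for each positive $t\in K_L$ divides it into $|K_L|$ \emph{blocks}. If $t\notin K_L$, we say that a type $(t,s)$ \emph{splits} the block containing $l_t$ and $l_{t+1}$. The same terms apply to $\IH$ and $K_H$.

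\begin{definition}
A \emph{diagram} consists of $K_L$, $K_H$ and a subset of $T$, whose elements are called \emph{nodes}, such that the following hold.
\begin{itemize}
\item[(D1)] The diagonal nodes are $(y,k-y)$ for $y$ in a non-empty set $Y$. With $c=\min Y$ and $d=\max Y$, we have $d>\max K_L$ and $k-c>\max K_H$.
\item[(D2)] The other nodes $P_0,\dots,P_{r-1}$, where $r\geq1$, form together with $P_r=(d,k-d)$ a chain $P_0\leq\dots\leq P_r$. Writing $P_i=(t_i,s_i)$, we have $s_0=0$ and $s_i-s_{i-1}\leq1$.
\item[(D3)] Every non-diagonal node $(t,s)$ has $t\in K_L$ and $s\in K_H$. Every diagonal node has $t\in K_L$ or $s\in K_H$.
\item[(D4)] Every block with more than one item is split by a node.
\end{itemize}
\end{definition}

By (D1) and (D3), we have $c\in K_L$ and $k-d\in K_H$. Hence $c<d$, and (D2) gives $[0,k-d]\subseteq K_H$. A diagram prescribes the linear system
\begin{equation}\label{eq:system}
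\alpha\text{ and }\beta\text{ are constant on blocks},\qquad A(t)+B(s)=F(t,s)\text{ at every node }(t,s).
\end{equation}
Its unknowns are $\pi_0$ and one coefficient per block. The diagram is \emph{square} if it has exactly $1+|K_L|+|K_H|$ nodes.

\subsection{Computing the coefficients}
We reduce \eqref{eq:system} to an interpolation problem on a line. The \emph{$L$-marks} and the \emph{$H$-marks} are the elements of
\[V=Y\cup K_L\qquad\text{and}\qquad W=Y\cup\{k-s:s\in K_H,\ s\geq k-d\},\]
respectively. An element of $Y$ is a single mark of both kinds. Any other integer in $V\cap W$ gives two different marks at the same position. Let
\[Y_L=\{y\in Y:y<d,\ y\notin K_L\},\qquad Y_H=\{y\in Y:y>c,\ k-y\notin K_H\}.\]
These are disjoint subsets of $Y\setminus\{c,d\}$. For $y\in Y\setminus\{c,d\}$, let $y_-$ and $y_+$ be its neighbors in $Y$. Let $\hat g$ be the piecewise linear interpolant of $g$ on $Y$. Its slope drops at $y$ by
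\begin{equation}\label{eq:kappa}
\kappa_y=\frac{g(y)-g(y_-)}{y-y_-}-\frac{g(y_+)-g(y)}{y_+-y}\geq0 .
\end{equation}
Put $\Phi(t)=\sum_{y\in Y_H}\kappa_y(t-y)^+$.

The marks are connected in two ways. First, a \emph{bar} is a pair of $L$-marks $\{t_{i-1},t_i\}$ with $s_{i-1}=s_i$. Second, each $y\in Y_L\cup Y_H$ is the \emph{center} of a triple $\tau(y)$. This triple consists of $y$ and its two neighboring $L$-marks if $y\in Y_L$, and of $y$ and its two neighboring $H$-marks if $y\in Y_H$.

The marks of $\tau(y)$ lie in $[y_-,y_+]$, with one on each side of $y$. Hence two triples share two marks only if their centers are neighbors in $Y$ and the shared marks are these centers. We join such triples, and we call the union of a maximal connected family of triples a \emph{rod}. A rod thus consists of a run of consecutive elements of $Y$, namely its centers, and one further mark at each end. We order the rods from left to right by their centers.

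\begin{lemma}\label{lem:reduce}
The solutions of \eqref{eq:system} correspond bijectively to the functions $Z$ on the marks that vanish at the $L$-mark $0$, are affine in the position on every rod, and satisfy
\begin{equation}\label{eq:bar}
Z(t_i)-Z(t_{i-1})=F(P_i)-F(P_{i-1})+\Phi(t_i)-\Phi(t_{i-1})\qquad\text{for every bar }\{t_{i-1},t_i\}.
\end{equation}
The solution belonging to $Z$ is given by
\begin{equation}\label{eq:recover}
\begin{aligned}
A(t)&=Z(t)-\Phi(t)&&\text{for every $L$-mark }t,\\
B(k-t)&=\hat g(t)+\Phi(t)-Z(t)&&\text{for every $H$-mark }t,\\
B(s_i)&=F(P_i)-A(t_i)&&\text{for }i\in[0,r].
\end{aligned}
\end{equation}
The other values of $A$ and $B$ follow by linear interpolation, with the last piece extended to the right.
\end{lemma}
\begin{proof}
We have $K_L\subseteq V$ and $\max V=d>\max K_L$. So $\alpha$ is constant on blocks if and only if $A$ is the extended interpolant of its values on $V$ and has no change of slope at the points of $Y_L$. Likewise, $\beta$ is constant on blocks if and only if $B$ is the extended interpolant of its values on $[0,k-d]\cup(k-W)$ and has no change of slope at $k-y$ for $y\in Y_H$.

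The equations at the diagonal nodes say that the first two lines of \eqref{eq:recover} define the same value $Z(y)$ for each $y\in Y$. The equations at $P_0,\dots,P_r$ form the third line. They determine $B$ on $[0,k-d]$, and they are consistent exactly when \eqref{eq:bar} holds. On $[y_-,y_+]$, the function $\Phi$ is affine if $y\in Y_L$, and $\hat g+\Phi$ is affine if $y\in Y_H$. Hence the slope conditions say that $Z$ is affine on every triple, or equivalently on every rod.
\end{proof}

We find $Z$ by the following \emph{merging procedure}. It maintains a partition of the marks into classes, and on each class $Z$ is known up to an additive constant.
\begin{enumerate}
\item Start with the connected components formed by the bars. Within them, \eqref{eq:bar} gives the differences of $Z$.
\item While some rod has two marks $u,v$ in one class but is not contained in that class, extend $Z$ along the rod with slope $(Z(v)-Z(u))/(v-u)$, and merge all classes that meet the rod.
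\end{enumerate}
Which classes can be merged depends on the diagram alone, and not on $f$ or the weights.

\begin{proposition}\label{prop:merge}
The procedure ends with a single class if and only if the homogeneous version of \eqref{eq:system} has only the zero solution.
\end{proposition}
\begin{proof}
Apply Lemma \ref{lem:reduce} with $F=0$. The homogeneous system has a non-zero solution if and only if some non-constant $Z$ is constant on bars and affine on rods. By induction over the merges, such a $Z$ is constant on every class. This proves the ``only if'' part.

Suppose that the procedure ends with several classes. Then each rod is either \emph{closed}, meaning contained in a class, or \emph{open}, meaning that its marks lie in distinct classes. Each class is connected by the bars and closed rods that it contains. We claim that for each open rod $R$, at most two classes meet both $R$ and an earlier rod.

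Let $v$ be the leftmost mark of $R$, and let $y$ be its first center. Earlier rods lie at positions $\leq y$, later rods lie at positions $\geq y$, and $y$ is the only mark at its position. So no closed rod has marks strictly on both sides of $y$. At most one bar does, and we call it the crossing bar. Consider a class that meets $R$ and an earlier rod, but contains neither $v$ nor the crossing bar. It has a mark at a position $\leq y$ and a mark at a position $\geq y$, so by connectedness it contains $y$. Thus the claim can fail only if the crossing bar exists and the classes of $v$, of $y$ and of the crossing bar are distinct, each meeting an earlier rod.

Assume this. Since the crossing bar exists, $y$ is not an end of any bar. The class of $y$ meets an earlier rod, either at $y$ or to the left of $y$. In the second case, connectedness gives a closed rod that contains $y$ and a mark to its left. In both cases $y$ lies in an earlier rod, so $y_-$ is a center and $y\in\tau(y_-)$. The triples $\tau(y_-)$ and $\tau(y)$ are not joined, so $v$ lies strictly between $y_-$ and $y$. It follows that $v$ belongs to no rod other than $R$. As its class meets an earlier rod, $v$ must be an end of a bar. Then $v$ is an $L$-mark outside $Y$, so $y\in Y_L$ and $v$ is the $L$-mark immediately before $y$. Hence the crossing bar starts at $v$, a contradiction. This proves the claim.

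It remains to find a non-constant $Z$ that is constant on classes and affine on open rods. If there is no open rod, this is immediate. Otherwise, let $Z$ equal the position on the first open rod, and extend it to the classes meeting that rod. Treat the other open rods from left to right. By the claim, at most two marks of the current rod already have a value. So $Z$ extends affinely to the rod, and then to the classes meeting it. Set $Z=0$ on all remaining classes.
\end{proof}

\begin{definition}
A diagram is \emph{regular} if it is square and the merging procedure ends with a single class. By Proposition \ref{prop:merge}, system \eqref{eq:system} then has a unique solution, which is linear in $F$. For any orderings of $\IL$ and $\IH$, the resulting inequality \eqref{eq:ineq} is called a \emph{diagram inequality}.
\end{definition}

\begin{proposition}\label{prop:facet}
Every admissible diagram inequality defines a facet of $\conv{\PP^2_k}$.
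\end{proposition}
\begin{proof}
The inequality is valid, so it suffices to verify (V). For each node $(t,s)$, the set $L^t\cup H^s$ is tight. If the node splits a block, the set stays tight when one of its items in that block is exchanged for any unused item of the block. By (D4), an affine function that vanishes on all tight sets therefore has constant coefficients on each block. It solves the homogeneous version of \eqref{eq:system}, so it is zero.
\end{proof}

\begin{example}
Let $k=3$, $f(z)=16z-z^2$, $a_L=6$ and $a_H=8$. Then $g(0),\dots,g(3)$ are $-192,-132,-80,-36$. Take $(0,0)$ and all four diagonal types as nodes, with $K_L=K_H=\{0,1\}$. We get $Y_L=\{2\}$, $Y_H=\{1\}$ and $\Phi(t)=8(t-1)^+$. The bar $\{0,3\}$ gives $Z(3)=-20$, and the rod $\{0,1,2,3\}$ gives $Z(t)=-20t/3$. By \eqref{eq:recover},
\[w\geq-\tfrac{20}{3}x_{l_1}-\tfrac{44}{3}\sum_{t\geq2}x_{l_t}-\tfrac{176}{3}x_{h_1}-\tfrac{200}{3}\sum_{s\geq2}x_{h_s}.\]
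This is the inequality that \cite[Section 8]{YK} exhibits as lying outside the classes of that paper.
\end{example}

\section{Full Description of $\conv{\PP^2_k}$}
\label{sect:conv}
We first show that the tight sets of a facet form a diagram when $f$ is strictly concave. A limiting argument then gives the general case.

\subsection{Tight sets of a facet}
In this subsection, $a_L>0$ and $f$ is strictly concave. Fix a vertex of $\Pi$ and write it as an admissible inequality \eqref{eq:ineq}. Call the zeros of $\sigma$ in $T$ its nodes, and put
\[K_L=\{0\}\cup\{t:\alpha_t>\alpha_{t+1}\},\qquad K_H=\{0\}\cup\{s:\beta_s>\beta_{s+1}\}.\]
The tight sets are the sets $L^t\cup H^s$ with $(t,s)$ a node, and the sets obtained from these by exchanges within blocks.

\begin{lemma}\label{lem:tight}
The nodes satisfy \textup{(D3)}. Moreover, if $(t,s)$ is a non-diagonal node and $(t',s')$ is a node with $t'>t$, then $s'\geq s$.
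\end{lemma}
\begin{proof}
Let $(t,s)$ be a non-diagonal node. If $t\notin K_L$, then $t\geq1$ and $\alpha_t=\alpha_{t+1}$. Strict concavity gives $\sigma(t-1,s)+\sigma(t+1,s)<2\sigma(t,s)=0$, which is impossible. The same argument shows that $s\in K_H$. For a diagonal node with $t\notin K_L$ and $s\notin K_H$, we apply it to $(t-1,s+1)$ and $(t+1,s-1)$.

For the second statement, suppose that $s'<s$. Let $\lambda$ and $\lambda'$ be supergradients of $f$ at $ta_L+sa_H$ and $t'a_L+s'a_H$. The slack vanishes at $(t,s)$ and is non-negative at $(t+1,s)$ and $(t,s-1)$. By strict concavity,
\[\alpha_{t+1}<\lambda a_L,\qquad\beta_s>\lambda a_H .\]
Comparing $(t',s')$ with $(t'-1,s')$ and $(t'-1,s'+1)$ in the same way, we get
\[\alpha_{t'}>\lambda'a_L,\qquad\beta_{s'+1}-\alpha_{t'}<\lambda'(a_H-a_L).\]
Together these give the contradiction
\[\beta_{s'+1}<\frac{a_H}{a_L}\alpha_{t'}\leq\frac{a_H}{a_L}\alpha_{t+1}<\lambda a_H<\beta_s\leq\beta_{s'+1}.\qedhere\]
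\end{proof}

\begin{proposition}\label{prop:vertex}
The nodes and the sets $K_L$, $K_H$ form a diagram, and the homogeneous version of its system \eqref{eq:system} has only the zero solution.
\end{proposition}
\begin{proof}
We use the consequences of (V) listed in Section \ref{sect:prelim}. The last item of $\IL$ lies in a tight set. The type $(t,s)$ of this set has $t>\max K_L$, so it is diagonal by (D3). The same holds for $\IH$. This proves (D1) and shows that $K_L,K_H\subseteq[0,k-1]$.

Some tight set has fewer than $k$ items, so there is a non-diagonal node. Each such node has $t\in K_L$ and hence $t<d$. By Lemma \ref{lem:tight}, these nodes form a chain below $P_r=(d,k-d)$. All of $s_0,\dots,s_r$ lie in $K_H$, and the remaining nodes have second coordinate above $s_r$. Thus every tight set contains $H^{s_0}$, and the items of $H^{s_i}\setminus H^{s_{i-1}}$ lie in the same tight sets. Hence $s_0=0$ and $s_i-s_{i-1}\leq1$, which proves (D2). The items of an unsplit block also lie in the same tight sets, which proves (D4).

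Finally, a solution of the homogeneous system vanishes on all tight sets, so it is zero by (V).
\end{proof}

\subsection{The convex hull}
Call the data $(f,a_L,a_H)$ \emph{generic} if $a_L>0$, $f$ is strictly concave, and \eqref{eq:system} is unsolvable for every diagram with more nodes than unknowns. For generic data, the diagram in Proposition \ref{prop:vertex} is square, and so it is regular by Proposition \ref{prop:merge}. Thus, for generic data, every vertex of $\Pi$ is an admissible diagram inequality.

\begin{lemma}\label{lem:generic}
For any data, the vector $F\in\mathbb{R}^T$ is a limit of vectors that come from generic data.
\end{lemma}
\begin{proof}
Replace $f(z)$ by $f(z)-\varepsilon z^2$, and move the weights slightly so that they are positive with an irrational ratio. The numbers $ta_L+sa_H$, $(t,s)\in T$, are then distinct. By adding small multiples of smooth bump functions at these numbers, we can vary $F$ over an open subset of $\mathbb{R}^T$ while keeping strict concavity. For a diagram with more nodes than unknowns, the vectors $F$ that make \eqref{eq:system} solvable form a proper subspace. There are finitely many diagrams, so all these subspaces can be avoided.
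\end{proof}

\begin{theorem}\label{thm:main}
For every $k\geq1$, all weights $0\leq a_L<a_H$ and every concave $f$,
\[\conv{\PP^2_k}=\{(w,x)\in\mathbb{R}\times\XX:\ (w,x)\text{ satisfies all admissible diagram inequalities}\}.\]
These inequalities are exactly the non-trivial facets of $\conv{\PP^2_k}$.
\end{theorem}
\begin{proof}
Fix $x\in\XX$. By Lemma \ref{lem:generic}, there are generic data with $F^j\to F$. By the first formula in \eqref{eq:phi}, their envelopes satisfy $\varphi^j(x)\to\varphi(x)$. For each $j$, some diagram inequality is admissible for $F^j$ and has right-hand side $\varphi^j(x)$ at $x$. After passing to a subsequence, the diagram and the orderings do not depend on $j$. The coefficients are linear in $F^j$, and admissibility is a closed condition. Hence the same diagram gives an admissible inequality for $F$ whose right-hand side at $x$ is $\varphi(x)$. This proves the description.

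The hull is full-dimensional, so every facet occurs in this description. Proposition \ref{prop:facet} gives the converse.
\end{proof}

\begin{remark}
Every diagram inequality has $\alpha_t=\alpha_k$ and $\beta_t=\beta_k$ for $t\geq k$. So admissibility takes $O(k^2)$ comparisons. To separate a point, we sort each class by decreasing $x_i$ and maximize the right-hand side of \eqref{eq:ineq} over the admissible coefficients of this form. This linear program has $2k+1$ variables and $O(k^2)$ constraints, whatever the value of $n$.
\end{remark}

Which diagrams give admissible inequalities depends on $f$. We next show that no shorter list of diagrams works for all $f$.

\begin{proposition}\label{prop:needed}
Let $0<a_L<a_H$. For every regular diagram there is a concave $f$ for which the diagram gives an admissible inequality, and no other regular diagram gives the same facet in Theorem \ref{thm:main}.
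\end{proposition}
\begin{proof}
Arrange all blocks in one sequence, respecting the order within each class. Do this so that each $L^{t_i}\cup H^{s_i}$ with $i<r$ is an initial segment, and the remaining blocks of $\IL$ come before the remaining blocks of $\IH$. Give each item $i$ of the $j$-th block the coefficient $\pi_i=-ja_i$, and let $\pi_0=0$. Then $\alpha$ and $\beta$ are non-increasing, and they drop exactly at the positive breakpoints.

We claim that for each node $(t,s)$ there is a $\lambda$ such that $L^t\cup H^s$ maximizes $\pi(S)-\lambda a(S)$ over the feasible sets, and every maximizer has type $(t,s)$. For a non-diagonal node whose set consists of $j$ blocks, take $\lambda=-j-\frac12$.

For a diagonal node, let $u=\alpha_{t+1}$ and $v=\beta_{s+1}$. Increase $u$ slightly if $t\in K_L$, and increase $v$ slightly if $s\in K_H$. Since $s\geq s_{r-1}$, the item $h_{s+1}$ comes after all of $\IL$, so $u/a_L>v/a_H$. Hence the solution of $\lambda a_L+\theta=u$, $\lambda a_H+\theta=v$ has $\theta>0$. Now
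\[\pi(S)-\lambda a(S)=\theta|S|+\sum_{i\in S\cap\IL}(\pi_i-u)+\sum_{i\in S\cap\IH}(\pi_i-v),\]
and $L^t\cup H^s$ maximizes each of the three terms. So every maximizer has $k$ items and, by (D3), satisfies $S\cap\IL=L^t$ or $S\cap\IH=H^s$. This proves the claim.

Let $f(z)$ be the minimum, over these values of $\lambda$, of $\lambda z+\max_S\{\pi(S)-\lambda a(S)\}$. Then $\sigma\geq0$ on $T$, with equality exactly at the nodes. So $w\geq\pi^\top x$ is the inequality of the diagram, and it is admissible. Any regular diagram that gives it as an admissible inequality has its nodes among ours, and its breakpoints include ours. Both diagrams are square, so they coincide.
\end{proof}

\subsection{The case $k=2$}
Let $f(0)=0$. Write $f_L=F(1,0)$, $f_H=F(0,1)$, $f_{LL}=F(2,0)$, $f_{LH}=F(1,1)$ and $f_{HH}=F(0,2)$. Put $\Delta=f_{LH}-f_L-f_{HH}/2$, so that \eqref{eq:old} reads $\Delta\leq0$. In the table below, sets of digits are written without braces, and $\alpha_t=\alpha_2$, $\beta_t=\beta_2$ for $t\geq2$.
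\begin{center}\footnotesize
\begin{tabular}{c|llll|lll}
&$P_0,\dots,P_{r-1}$&$Y$&$K_L$&$K_H$&$\pi_0$&$\alpha_1;\ \alpha_2$&$\beta_1;\ \beta_2$\\\hline
1&$(0,0)$&02&0&0&$0$&$f_{LL}/2;\ \alpha_1$&$f_{HH}/2;\ \beta_1$\\
2&$(0,0)$&012&0&01&$0$&$f_{LL}/2;\ \alpha_1$&$f_{LH}-f_{LL}/2;\ f_{HH}-\beta_1$\\
3&$(0,0),(0,1)$&01&0&01&$0$&$f_{LH}-f_H;\ \alpha_1$&$f_H;\ f_{HH}-f_H$\\\hline
4&$(0,0)$&012&01&0&$0$&$f_{LH}-f_{HH}/2;\ f_{LL}-\alpha_1$&$f_{HH}/2;\ \beta_1$\\
5&$(0,0),(1,0)$&12&01&0&$0$&$f_L;\ f_{LL}-f_L$&$f_{LH}-f_L;\ \beta_1$\\\hline
6&$(0,0),(1,0)$&02&01&0&$0$&$f_L;\ f_{LL}-f_L$&$f_{HH}/2;\ \beta_1$\\
7&$(0,0),(1,0)$&012&01&01&$0$&$f_L;\ f_{LL}-f_L$&$f_{LH}-f_L;\ f_{HH}-\beta_1$\\
8&$(1,0)$&012&01&0&$-2\Delta$&$f_L+2\Delta;\ f_{LL}-f_L$&$f_{LH}-f_L;\ \beta_1$
\end{tabular}
\end{center}

\begin{corollary}
The non-trivial facets of $\conv{\PP^2_2}$ are given by rows 1--5 if $\Delta\leq0$, and by rows 1--3 and 6--8 if $\Delta\geq0$.
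\end{corollary}
\begin{proof}
If $d=1$, then $Y=\{0,1\}$, $K_L=\{0\}$ and $K_H=\{0,1\}$, and squareness leaves row 3. If $d=2$, the non-diagonal nodes are among $(0,0)$ and $(1,0)$. Conditions (D1), (D3) and $r+|Y|=1+|K_L|+|K_H|$ then leave the other seven rows. Each system has the unique solution shown.

Rows 4 and 5 need $\Delta\leq0$, at the types $(1,0)$ and $(0,2)$ respectively. Row 6 needs $\Delta\geq0$ at $(1,1)$, row 7 needs it for $\beta_1\geq\beta_2$, and row 8 needs it at $(0,0)$. Given these signs, all remaining admissibility conditions follow from concavity.
\end{proof}

The case $\Delta\leq0$ is the main theorem of \cite{YK}. Row 8 accounts for the constant term observed in \cite[Section 8]{YK} for $f(z)=16z-z^2$ with weights $2$ and $5$. It gives $\pi_0=-10$, $\alpha=(38,20)$ and $\beta=(35,35)$. The inequality printed there, with $-11$ and $39$, follows from this one and $x_{l_1}\leq1$.

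\section{Mixed Separation Inequalities}
\label{sect:mixed}
We now identify the data for which a single closed-form family suffices, with no admissibility test. Throughout this section $a_L>0$. For $t+s<k$, let
\[\psi_L(t,s)=\frac{F(k-s,s)-F(t,s)}{k-t-s},\qquad\psi_H(t,s)=\frac{F(t,k-t)-F(t,s)}{k-t-s}.\]
These are the average costs of filling a set of type $(t,s)$ up to size $k$ with items of one class. Each is a weight times the slope of a chord of $f$. We always have $\psi_L(t,s+1)\leq\psi_L(t,s)$, because both ends of the chord move to the right. The counterpart for $\psi_H$ may fail.

\begin{assumption}\label{ass}
For all $(t,s)\in T$ with $t+s\leq k-2$, we have $\psi_H(t+1,s)\leq\psi_H(t,s)$.
\end{assumption}

\begin{remark}
For $k=2$, this is \eqref{eq:old}. It holds for every $k$ if $a_H\leq2a_L$ and $f$ is continuous with a convex derivative on $(0,\infty)$. This covers $z^p$ for $0<p<1$, $\log(1+z)$, $-e^{-z}$ and concave quadratics. Indeed, let $z=ta_L+sa_H$ and $q=k-t-s$. Then $\psi_H(t,s)/a_H$ is the mean of $f'$ over $(z,z+qa_H)$, and $\psi_H(t+1,s)/a_H$ is its mean over $(z+a_L,z+a_L+(q-1)a_H)$. Shifting the second interval to the left by $a_L-a_H/2$ cannot lower the mean, as $f'$ is non-increasing. Widening it symmetrically to the first interval cannot lower the mean either, as $f'$ is convex.
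\end{remark}

\subsection{The inequalities and their validity}
Choose a \emph{prefix} of distinct items $\delta_1,\dots,\delta_{i_0}$, where $0\leq i_0\leq k-1$. Let $S_j=\{\delta_1,\dots,\delta_j\}$ and $\rho_j=F(S_j)-F(S_{j-1})$, and let $(t^*,s^*)$ be the type of $S_{i_0}$. Order each class so that its prefix items come first, in their prefix order. Put
\[J_L=\IL\setminus S_{i_0},\quad J_H=\IH\setminus S_{i_0},\quad c=t^*,\quad d=k-s^*,\quad q=d-c=k-i_0 .\]
For $c<y<d$, define
\[u_y(x)=x(L^y\cap J_L)-\frac{y-c}{q}\,x(J_L),\qquad v_y(x)=x(H^{k-y}\cap J_H)-\frac{d-y}{q}\,x(J_H).\]
Choose disjoint sets $Y_L,Y_H\subseteq[c+1,d-1]$. Let $Y=\{c,d\}\cup Y_L\cup Y_H$, and define $\kappa_y$ by \eqref{eq:kappa}. The \emph{mixed separation inequality} (mixed-SI) is
\begin{equation}\label{eq:mixed}
w\geq f(0)+\sum_{j=1}^{i_0}\rho_jx_{\delta_j}+\psi_L(t^*,s^*)\,x(J_L)+\psi_H(t^*,s^*)\,x(J_H)+\sum_{y\in Y_H}\kappa_yu_y(x)+\sum_{y\in Y_L}\kappa_yv_y(x).
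\end{equation}
If the two weights were equal, every $\kappa_y$ would vanish and \eqref{eq:mixed} would be an SI of \cite{YA}. For $k=2$, the mixed-SIs are rows 1--5 of the table.

At the set $L^t\cup H^{k-t}$ with $t\in[c,d]$, both $u_y$ and $v_y$ take the value
\[\Gamma(t,y)=(\min\{t,y\}-c)(d-\max\{t,y\})/q .\]
As a function of $t$, this vanishes at $c$ and $d$, and its slope drops by one at $y$. So if $\ell$ denotes the chord of $g$ between $c$ and $d$, the right-hand side of \eqref{eq:mixed} at this set is
\begin{equation}\label{eq:green}
\ell(t)+\sum_{y\in Y_L\cup Y_H}\kappa_y\Gamma(t,y)=\hat g(t)\leq g(t),
\end{equation}
with equality for $t\in Y$. The sets $S_0,\dots,S_{i_0}$ also have zero slack.

\begin{lemma}\label{lem:exchange}
Suppose Assumption \ref{ass} holds. Let $S'\subset S$ with $|S|=k$ and $p=|S\setminus S'|\geq1$, and let $i\notin S$. Then
\[\sum_{e\in S\setminus S'}F(S\cup\{i\}\setminus\{e\})\leq(p-1)\,[F(S)-F(S')]+p\,F(S'\cup\{i\}).\]
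\end{lemma}
\begin{proof}
Let $i\in\IL$. The case $i\in\IH$ is symmetric and uses the monotonicity of $\psi_L$. Let $S'$ and $S$ have types $(t,s)$ and $(t+u,s+v)$, so that $u+v=p$. Put
\[E(j)=F(j,s)+(k-s-j)\,[F(j+1,s)-F(j,s)].\]
The stated inequality is equivalent to
\[vF(t+u+1,s+v-1)-(v-1)F(t+u,s+v)\leq E(t).\]
By concavity, $E$ is non-increasing on $[0,k-s]$. So it suffices to prove this with $E(t)$ replaced by $E(t+u)=vF(t+u+1,s)-(v-1)F(t+u,s)$. For $v\leq1$, the two sides are then equal. For $v\geq2$, their difference is $v(v-1)[\psi_H(t+u,s)-\psi_H(t+u+1,s)]\geq0$.
\end{proof}

\begin{proposition}\label{prop:valid}
All mixed-SIs are valid for $\PP^2_k$ if and only if Assumption \ref{ass} holds.
\end{proposition}
\begin{proof}
For $t+s\leq k-2$, take a prefix of type $(t,s)$, with $Y_H=\{t+1\}$ and $Y_L=\emptyset$. All items of $J_H$ have coefficient $\psi_H(t,s)$, and $\sigma(t+1,k-t-1)=0$. Hence $\sigma(t+1,s)=(q-1)[\psi_H(t,s)-\psi_H(t+1,s)]$, so the assumption is necessary.

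Now suppose that it holds, and fix a mixed-SI. We first treat the feasible supersets of $S_{i_0}$. The coefficients are non-increasing along $J_L$ and along $J_H$, so it suffices to show that $\sigma(t,s)\geq0$ for $t\geq t^*$ and $s\geq s^*$. On the diagonal this is \eqref{eq:green}. Moreover, $\sigma$ vanishes at $(t^*,s^*)$, $(k-s^*,s^*)$ and $(t^*,k-t^*)$. For $t+s<k$, we have
\[\psi_L(t^*,s)\leq\psi_L(t^*,s^*)=\frac{A(k-s^*)-A(t^*)}{k-s^*-t^*}\leq\frac{A(k-s)-A(t^*)}{k-s-t^*},\]
which gives $\sigma(t^*,s)\geq\sigma(k-s,s)\geq0$. Using this in the second step, we get
\[\psi_H(t,s)\leq\psi_H(t^*,s)\leq\frac{B(k-t^*)-B(s)}{k-t^*-s}\leq\frac{B(k-t)-B(s)}{k-t-s},\]
which gives $\sigma(t,s)\geq\sigma(t,k-t)\geq0$.

We finish by downward induction on $j$. Suppose that all feasible supersets of $S_j$ have non-negative slack. Let $S\supseteq S_{j-1}$ be feasible with $\delta_j\notin S$. If $|S|<k$, then $F(S\cup\{\delta_j\})-F(S)\leq\rho_j$ by submodularity, so the slack of $S$ is at least that of $S\cup\{\delta_j\}$. If $|S|=k$, apply Lemma \ref{lem:exchange} with $S'=S_{j-1}$ and $i=\delta_j$, so that $p\geq2$. The inequality of the lemma is an identity for affine functions, so it holds with the slack in place of $F$. The sets $S_{j-1}$ and $S_j$ have zero slack, and the sets on the left contain $S_j$. Hence $S$ has non-negative slack.
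\end{proof}

\subsection{Completeness and separation}
We say that a prefix \emph{fits} a point $x\in\XX$ if
\begin{equation}\label{eq:fit}
x_{\delta_1}\geq\dots\geq x_{\delta_{i_0}}\geq\frac{x(N\setminus S_{i_0})}{k-i_0}\geq x_i\qquad\text{for all }i\notin S_{i_0}.
\end{equation}

\begin{theorem}\label{thm:mixed}
Let $a_L>0$. The mixed-SIs and the constraints $x\in\XX$ describe $\conv{\PP^2_k}$ if and only if Assumption \ref{ass} holds. In that case, for each $x\in\XX$, some mixed-SI whose prefix fits $x$ has right-hand side $\varphi(x)$ at $x$.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:valid}, only the last statement needs proof. Suppose first that the data are generic and satisfy Assumption \ref{ass} strictly. Take a vertex of $\Pi$ that attains $\varphi(x)$, together with its regular diagram from Proposition \ref{prop:vertex}. If a non-diagonal node $(t,s)$ had $t>c$, then $\sigma\geq0$ and the concavity of $B$ would give
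\[\psi_H(t,s)\geq\frac{B(k-t)-B(s)}{k-t-s}\geq\frac{B(k-c)-B(s)}{k-c-s}\geq\psi_H(c,s).\]
This contradicts strictness, so $t_{r-1}\leq c$.

Consider the marks strictly to the right of $t_{r-1}$. They include the $|Y|-1$ elements of $Y\setminus\{c\}$. In Lemma \ref{lem:reduce}, their $Z$-values occur in at most $|Y|-1$ equations: one for each triple, and one for the bar $\{t_{r-1},d\}$ if it exists. Since $Z$ is unique, both counts equal $|Y|-1$. Hence $t_{r-1}=c$, $s_{r-1}=k-d$ and $Y_L\cup Y_H=Y\setminus\{c,d\}$.

It follows that every tight set is either one of the sets $S_i=L^{t_i}\cup H^{s_i}$ with $i<r$, or a set of size $k$ containing all of them. By (V), $S_0$ is empty and the sets $S_i$ grow one item at a time. They define a prefix with $i_0=r-1$. We have $K_L\supseteq[0,c]\cup Y_H$ and $K_H\supseteq[0,k-d]\cup(k-Y_L)$. So the mixed-SI with this prefix and these $Y_L$, $Y_H$ solves \eqref{eq:system}, and it is our vertex. By complementary slackness, $x$ is a convex combination of tight sets. The sets of size $k$ have total multiplier $x(N\setminus S_{i_0})/(k-i_0)$, and \eqref{eq:fit} follows.

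For general data, note that $-2^{-z/a_L}$ is concave and satisfies Assumption \ref{ass} strictly. Indeed, with $b=2^{-a_H/a_L}$ and $p=k-t-s\geq2$, this amounts to $(1-b^{p-1})/(2p-2)<(1-b^p)/p$. Add a small positive multiple of this function to $f$, and then apply Lemma \ref{lem:generic}. We obtain generic data that satisfy the assumption strictly and have $F^j\to F$. Along a subsequence, the prefix, the orderings, $Y_L$ and $Y_H$ are constant, and we pass to the limit.
\end{proof}

\begin{proposition}
Under Assumption \ref{ass}, a mixed-SI that attains $\varphi(x)$ at a given $x\in\XX$ can be found with $O(n\log n)$ operations and $O(k)$ evaluations of $f$.
\end{proposition}
\begin{proof}
The prefix is chosen as in the one-weight case \cite{YA}. Sort the items so that $x_{\delta_1}\geq\dots\geq x_{\delta_n}$. Let $i_0$ be the least $i\geq0$ with $(k-i)x_{\delta_{i+1}}\leq\sum_{j>i}x_{\delta_j}$. Then $i_0\leq k-1$, and the resulting prefix fits $x$.

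We claim that every prefix that fits $x$ has a mixed-SI attaining $\varphi(x)$. If a prefix satisfies \eqref{eq:fit} strictly, the rule above returns it, so at most one prefix does. The points of $\XX$ that a given prefix fits form a full-dimensional polytope. To see this, give the other items a small common value and note that $n>k$. On a dense subset of this polytope, no inequality \eqref{eq:fit} of any prefix is an equality. There the given prefix is the only one that fits, and the claim follows from Theorem \ref{thm:mixed}. It extends to the whole polytope by continuity.

It remains to maximize the last two sums in \eqref{eq:mixed}. Sorting $J_L$ and $J_H$ by decreasing $x_i$ maximizes every $u_y(x)$ and $v_y(x)$. Put $\mu(y)=\max\{u_y(x),v_y(x)\}$ for $c<y<d$, and $\mu(c)=\mu(d)=0$. For a given $Y$, the best partition into $Y_L$ and $Y_H$ yields $\sum_y\kappa_y\mu(y)$. Let $\hat\mu$ be the least concave majorant of $\mu$, and let $\nu_t\geq0$ be the drop in its slope at $t$. Then $\hat\mu(y)=\sum_t\nu_t\Gamma(t,y)$. By \eqref{eq:green},
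\[\sum_y\kappa_y\mu(y)\leq\sum_y\kappa_y\hat\mu(y)=\sum_t\nu_t[\hat g(t)-\ell(t)]\leq\sum_t\nu_t[g(t)-\ell(t)].\]
The last expression does not depend on $Y$, and equality holds throughout for $Y=\{c,d\}\cup\{t:\nu_t>0\}$. This set is read off the upper convex hull of $q+1$ sorted points, in $O(k)$ time.
\end{proof}

\section{Three Weights}
\label{sect:three}
With two weights, every facet is obtained by interpolating along one rod at a time. We now show that with three weights the tight sets can encode an arbitrary linear system. The statement is modeled on the universality theorems of De Loera and Onn \cite{DO} and of Pr\r{u}\v{s}a and Werner \cite{PW}, which concern other polyhedra. The reduction to elementary equations in Step 1 is standard, and versions of it are used there.

\begin{theorem}\label{thm:three}
Let $Q$ be a non-empty rational polytope given by linear inequalities. One can compute in polynomial time integers $n$ and $k$, weights $a\in\{1,2,3\}^n$, a piecewise linear concave $f$ with $f(0)=0$, and a point $\bar x\in\XX$, such that the face
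\[\{(\pi_0,\pi)\in\Pi:\pi_0+\pi^\top\bar x=\varphi(\bar x)\}\]
is affinely isomorphic to $Q$. In particular, the non-trivial facets of $\conv{\PP^3_k}$ through $(\varphi(\bar x),\bar x)$ correspond bijectively to the vertices of $Q$.
\end{theorem}
\begin{proof}
\emph{Step 1: elementary equations.} Passing to slack variables, we write $Q$ as the set of non-negative solutions of a system of integer equations. Move terms so that both sides of each equation have non-negative coefficients, and build both sides by repeated doubling and addition with auxiliary variables. Copying a variable, or equating two variables, is done by adding a variable fixed at zero. So we may assume that $Q$ consists of the vectors $\xi\geq0$ that satisfy equations of the forms
\[\xi_i=0,\qquad\xi_i=1,\qquad\xi_i+\xi_{i'}=\xi_{i''}\quad(i,i',i''\text{ distinct}).\]

\emph{Step 2: collinearity conditions.} Give each variable $\xi_i$ an even position $p_i\in[2C,3C]$. For each addition, call $(p_i+p_{i'})/2$ its midpoint and $p_i+p_{i'}-p_{i''}$ its mirror point. Choose the $p_i$ one at a time so that distinct linear forms among the positions, midpoints and mirror points take distinct values. Each pair of forms excludes at most one value for the last variable in their difference. So an integer $C\geq2$ of polynomial magnitude suffices. All these values lie in $[2,M]$, where $M=4C$.

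Consider the functions $u:[0,M]\to\mathbb{R}$ with $u(0)=u(1)=0$ that satisfy the following conditions.
\begin{itemize}
\item For each $i$, $u(p_i)\leq0$. If $\xi_i$ is fixed at $0$ or $1$, then $u(p_i)=0$ or $u(p_i)=-1$, respectively.
\item For each $p\in[2,M]$ that is neither a position nor a midpoint, $u(p)=0$.
\item For each addition, $u$ is affine on the triple formed by $p_i$, $p_{i'}$ and the midpoint. It is also affine on the triple formed by $p_{i''}$, the mirror point and the midpoint.
\end{itemize}
The two triples of an addition say that the value at the midpoint equals both $(u(p_i)+u(p_{i'}))/2$ and $u(p_{i''})/2$. Hence $\xi_i=-u(p_i)$ defines an affine isomorphism from this set of functions onto $Q$.

Number the conditions by $j\in[1,J]$, counting each triple separately. We express condition $j$ by three constraints
\begin{equation}\label{eq:gadget}
b_j+u(p)+(M-p)\eta_j\ \ (=\text{ or }\leq)\ \ \gamma,\qquad\gamma\in\{0,-1\},
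\end{equation}
with two new unknowns $b_j$ and $\eta_j$. For a triple, we take equations with $\gamma=0$ at its three points. For a condition on a single value $u(p)$, we take equations with $\gamma=0$ at the points $0$ and $1$, which force $b_j=\eta_j=0$, and we impose the condition at $p$. In both cases $u$ determines $b_j$ and $\eta_j$, and one of the three constraints is an equation with $0<p<M$.

\emph{Step 3: the items.} Take items $e_1,\dots,e_M$ of weight $2$ and groups of items $G_1,\dots,G_{3J-2}$. The group $G_{3j-2}$ has $M$ items of weight $3$. For $j<J$, the group $G_{3j-1}$ has $M+1$ items of weight $1$, and $G_{3j}$ has one item of weight $3$. Let $k=(J-1)(M+1)+M$.

Let $U_\nu$ be the union of the weight-$3$ groups before $G_\nu$ and the weight-$1$ groups after it. If $3\nmid\nu$, then $|U_\nu|+|G_\nu|=k$. For such $\nu$ and $p\in[0,M]$, let $\mathcal{S}(\nu,p)$ be the family of $k$-sets obtained from $U_\nu\cup G_\nu\cup\{e_1,\dots,e_p\}$ by deleting any $p$ items of $G_\nu$.

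For each constraint \eqref{eq:gadget}, we \emph{select} the family $\mathcal{S}(3j-2,p)$, with the sense and the value $\gamma$ of that constraint. For each $j<J$, we also select $\mathcal{S}(3j-1,1)$, with sense ``$=$'' and $\gamma=0$. Counting the items of weights $1$ and $2$ shows that the selected families are pairwise disjoint. Consider the system
\begin{equation}\label{eq:theta}
\theta_0+\theta(S)\ \ (=\text{ or }\leq)\ \ \gamma\qquad\text{for every $S$ in a selected family}.
\end{equation}
Its equations force $\theta$ to be constant on each group, by exchanges within the group. Let $\eta_j$ be its value on $G_{3j-2}$, and put $b_j=\theta_0+\theta(U_{3j-2})$ and $u(p)=\theta(\{e_1,\dots,e_p\})$. The families $\mathcal{S}(3j-2,p)$ then give exactly the constraints \eqref{eq:gadget}.

The remaining coordinates are determined by $(u,b,\eta)$ and impose no further condition. Indeed, the family $\mathcal{S}(3j-1,1)$ sets the value on $G_{3j-1}$ to $b_j+M\eta_j+u(1)$. The difference $b_{j+1}-b_j$ then determines the value on $G_{3j}$, and $b_1$ determines $\theta_0$. So the solutions of \eqref{eq:theta} with $\theta_{e_1}=0$ form an affine copy of $Q$. The system is invariant under adding multiples of $(-k,1,\dots,1)$ to $(\theta_0,\theta)$. Hence the set $\Theta$ of vectors $\theta$ that solve it with $\theta_0=0$ is also an affine copy of $Q$.

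\emph{Step 4: the function.} Let $D=4M+3$. Put $\pi^*_{e_p}=-2p$. On $G_\nu$, put $\pi^*_i=-\nu D$ if the weight is $3$, and $\pi^*_i=\nu D$ if the weight is $1$. For a selected family $\mathcal{S}(\nu,p)$, give each item $i$ the score $\pi_i^*+\lambda(a_i-2)$, where the integer $\lambda$ is chosen so that the items of $G_\nu$ score $-2p-1$. Then $|\lambda-\nu D|\leq2M+1$. So the items of $U_\nu$ have positive scores, and the items of the other groups apart from $G_\nu$ score at most $-2M-2$. Therefore $\mathcal{S}(\nu,p)$ is exactly the family of $k$-sets of maximum total score. Call this maximum $\mu$. The scores are integers, so every other $k$-set scores at most $\mu-1$.

Choose a rational $\varepsilon\in(0,\frac12]$ with $\varepsilon\|\theta\|_1\leq\frac12$ on the polytope $\Theta$. This can be done by linear programming in the coordinates $(u,b,\eta)$. Let
\[\tilde f(z)=\min\{\mu-\lambda(z-2k)+\varepsilon\gamma\},\]
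where the minimum is over the selected families. For a $k$-set $S$, the difference $\tilde f(a(S))-\pi^*(S)$ equals $\varepsilon\gamma$ if $S$ lies in a selected family with value $\gamma$. Otherwise it is at least $\frac12$. Finally, put
\[\omega=\|\pi^*\|_1+1+\max_{z\in[0,3k]}|\tilde f(z)|,\qquad f(z)=\min\{(k+1)\omega z,\ \tilde f(z)+k\omega\}.\]
Then $f$ is concave, $f(0)=0$, and $f(z)=\tilde f(z)+k\omega$ for $z\in[1,3k]$.

Write $\pi=\pi^*+\omega\mathbf{1}+\varepsilon\theta$ and let $\pi_0=0$. For $S$ in a selected family, the constraint of $\Pi$ reads $\theta(S)\leq\gamma$. For any other non-empty feasible $S$, it bounds $\varepsilon\theta(S)$ by a number that is at least $\frac12$, so it holds on $\Theta$. Hence the points of $\Pi$ that are tight at $\emptyset$ and on all selected families of sense ``$=$'' are exactly the points $(0,\pi^*+\omega\mathbf{1}+\varepsilon\theta)$ with $\theta\in\Theta$.

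Let $\bar x$ be the average of $0$ and the barycenters of these families. It is a combination of all these sets with positive multipliers, and $\Theta\neq\emptyset$. So the maximizers in \eqref{eq:phi} at $\bar x$ are exactly the points just described. The barycenter of $\mathcal{S}(\nu,p)$ equals $1-p/|G_\nu|$ on $G_\nu$ and is binary elsewhere, so $\bar x$ is computable in polynomial time.
\end{proof}

\begin{corollary}
Counting the non-trivial facets of $\conv{\PP^3_k}$ through a given point is \#P-hard, even if all weights lie in $\{1,2,3\}$ and $f$ is given as an explicit minimum of affine functions.
\end{corollary}
\begin{proof}
Counting the vertices of a polytope given by linear inequalities is \#P-hard \cite{Dyer,Linial}, and Theorem \ref{thm:three} preserves the count.
\end{proof}

\section{Concluding Remarks}
\label{sect:conclude}
We have described $\conv{\PP^2_k}$ for every $k$ and every concave $f$, which settles the two-weight case of the problem left open in \cite{YK}. Under Assumption \ref{ass}, the description has a closed form, and separation costs no more than sorting. We have not tested these inequalities in a branch-and-cut code.

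Theorem \ref{thm:three} limits what can be expected for $m\geq3$. However, its construction lets $k$ grow and adapts $f$ to the polytope. It leaves open whether the facets for three or more weights have a simple form when $k$ is small, or when $f$ is a fixed function such as the square root.

\end{document}
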